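\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\B}{\mathscr{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\ICR}{\mathrm{ICR}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pl}{\underline{p}^n}
\newcommand{\pu}{\overline{p}^n}
\DeclareMathOperator{\marg}{marg}

\title{Which Predictions Survive in\\ Games Played by Statisticians?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Players learn payoffs from common data using different rules. \citet{liang} shows that, under uniform learning, an analyst becomes certain that an action is rationalizable if it is strictly rationalizable in the limit. I replace strictness by a condition that is necessary and sufficient in every finite game, and determine all the limits that the analyst's confidence set can have when the condition fails. When all payoffs are estimated by regular procedures, I give a formula for the limit. The exact condition admits no polynomial-time test: deciding it is EXPTIME-complete, even with two players.
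\end{abstract}

\section{Introduction}

People who see the same data need not reach the same conclusions. More data may bring their beliefs close together, but small disagreements can matter in a game, because each player must also reason about the conclusions of the others. An analyst would like to know which predictions of the infinite-data game can be trusted when the data are plentiful but finite.

\citet{liang} formalizes this question. Players form beliefs using rules from a commonly known class. The analyst reports an interval, called a confidence set, which runs from the probability that an action is rationalizable for all permitted types to the probability that it is rationalizable for some. Liang's main theorem assumes that the rules converge uniformly. It shows that the interval tends to $\{1\}$ for actions that are strictly rationalizable in the limit, and to $\{0\}$ for actions that are not rationalizable in the limit. The remaining actions are left unclassified, and her examples show that they can behave in very different ways. This case is common in games with payoff ties: a single pair of equivalent actions can leave a game with no strictly rationalizable action at all.

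This paper classifies the remaining actions. I consider finite arguments against an action, called \emph{refutations}, in which each step narrows down what a player might do, given uncertainty about which earlier steps apply to the opponents. The confidence set tends to $\{1\}$ under every uniformly convergent class of rules if and only if no refutation can be carried out with beliefs arbitrarily close to the limit. Theorem \ref{thm:main} proves this and lists all the limits that are possible otherwise. When payoff uncertainty is rich, the condition depends on the limiting game alone (Theorem \ref{thm:firm}). When the condition fails, the limit reflects how players learn, and Theorem \ref{thm:limit} computes it when all payoffs are estimated and the estimation errors have a regular limiting distribution.

Strict rationalizability can be checked by iterated deletion and linear programming, and one would hope for an exact condition of the same kind. Theorem \ref{thm:hard} shows that none can run in polynomial time. Deciding whether the analyst must become certain is EXPTIME-complete, already for two-player games with small integer payoffs.

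Finally, I obtain the optimal constant for the amount of estimation error that a prediction tolerates, show that uniform convergence cannot be dropped, and extend the characterization to approximate common certainty.

\subsection{Related Literature}

The model is due to \citet{liang}, and Theorem \ref{thm:main}(b) below is hers, apart from the weaker mode of convergence. Strict rationalizability is also a sufficient condition for robustness in \citet{cdfx} and in \citet{mtt}; the latter show that weak dominance is not sufficient. Liang gives a four-player example in which rationalizability in all nearby complete information games is not sufficient either, and points to a working paper \citep{ct} for a two-player example. I have not had access to that paper, and it may overlap with the characterization in Proposition \ref{prop:pbelief}.

The closest work in method is that of \citet{ctx14,ctx22}, who study selections and refinements of rationalizability by iterating on \emph{collections} of action sets. Proposition \ref{prop:exact}(a) adapts their idea to a restriction on first-order beliefs. Proposition \ref{prop:exact}(b) restates the $\Delta$-rationalizability of \citet{bs} in the same language. The minimax form of the best-reply condition follows \citet{cdfx}, and the distinction between containing all best replies and containing one is that between curb sets and the prep sets of \citet{voorneveld}. I use these tools to prove Theorems \ref{thm:main}--\ref{thm:hard}. The use of semialgebraicity in Theorem \ref{thm:limit} is in the spirit of \citet{drton}.

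\citet{gv} use best replies to beliefs over action sets to show that the rationalizability hierarchies of a fixed game are generated by a finite automaton. The proof of Theorem \ref{thm:hard} goes in the other direction and encodes an arbitrary tree automaton in a game. Questions about iterated weak dominance are known to be NP-complete \citep{gkz,cs}. I know of no earlier EXPTIME-hardness result for the robustness of rationalizability.

\section{Examples}\label{sec:example}

An Operator can cheat at one of two sites or comply. An Inspector can audit one of the sites, or rest and save the cost $c\in(0,3)$. Any audit disrupts cheating, but the Inspector is rewarded only for auditing the right site:
\[
\begin{array}{cccc}
 & \textit{Cheat}_1 & \textit{Cheat}_2 & \textit{Comply}\\
\textit{Audit}_1 & 3,\ \theta & 0,\ 0 & 0,\ 1\\
\textit{Audit}_2 & 0,\ \theta & 3,\ 0 & 0,\ 1\\
\textit{Rest} & c,\ 1+\theta & c,\ 1 & c,\ 0
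\end{array}
\]
Players learn $\theta\in[-\frac12,\frac12]$ from data, and its true value is $0$. At this value every action is rationalizable. No action is strictly rationalizable: the two ways of cheating are tied, and deleting them removes in turn the audits, \textit{Comply}, and \textit{Rest}. So Liang's theorem is silent for every $c$.

\subsection{Cheap Audits}

\begin{claim}\label{claim:cheap}
If $c<3/2$, the confidence set for Comply tends to $\{1\}$ under every uniformly convergent class of rules. This remains true if all eighteen payoffs must be learned.
\end{claim}

However the Operator's types break the tie, the Inspector can conjecture cheating at some site with probability at least one half. A cheap audit is then justified, and so is compliance.

\subsection{Costly Audits}

\begin{claim}\label{claim:costly}
Let $c>3/2$, and let the data be i.i.d.\ normal with mean $\theta=0$ and variance one. Suppose one rule puts probability one on the sample mean and the other on the sample median, both truncated to $[-\frac12,\frac12]$. The confidence set for Comply tends to
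\[
\left[1-\tfrac1\pi\arccos\sqrt{2/\pi},\ 1\right]\approx[0.79,\,1].
\]
\end{claim}

When the two estimates have opposite signs, an Inspector who does not know which one the Operator uses does not know where to audit, and rests. An Operator who anticipates this cheats. Yet \textit{Comply} is rationalizable in every nearby complete information game. An exact condition must therefore account for uncertainty about which actions the opponent has ruled out.

\section{Approach}

\subsection{Preliminaries}

\paragraph{Basic Game.} Each player $j$ in a finite set $\mathcal I$ has a finite action set $A_j$. Let $A=\prod_jA_j$ and $U=\mathbb R^{\mathcal I\times A}$. A parameter $\theta$ in a compact convex set $\Theta\subseteq\mathbb R^d$ determines payoffs through a map $g:\Theta\to U$ with Lipschitz constant $K>0$ in the sup-norms. Write $u_j(a,b,\theta)$ for the payoff to $a\in A_j$ against $b\in A_{-j}$, extended linearly to mixed actions. The space $\Delta(\Theta)$ carries the $1$-Wasserstein metric $d_W$. Throughout, fix a player $i$ with at least two actions, an action $a_i\in A_i$, and a limiting belief $\mu^\infty\in\Delta(\Theta)$.

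Some results concern the \emph{full-payoff case}, in which $\Theta\subseteq U$, $g$ is the inclusion, and $\mu^\infty$ is a point mass at some $\theta^\infty$ in the interior of $\Theta$ in $U$.

\paragraph{Beliefs.} Let $T_j^*$ be the universal type space over $\Theta$, so that types of player $j$ are identified with beliefs on $\Theta\times T^*_{-j}$. Set $\ICR_j^0(t_j)=A_j$. Let $\ICR^k_j(t_j)$ be the set of best replies to distributions of $(\theta,t_{-j},b)$ under which $(\theta,t_{-j})$ follows the belief of $t_j$ and $b\in\ICR^{k-1}_{-j}(t_{-j})$ almost surely. These sets are nonempty, decreasing in $k$, and measurable in $t_j$ \citep{dfm,wy}. The actions in their intersection $\ICR_j(t_j)$ are \emph{rationalizable} for $t_j$.

\subsection{Analyst's Confidence Set}

Given a nonempty Borel set $\B\subseteq\Delta(\Theta)$, a type is \emph{permitted} if it has common certainty that all first-order beliefs lie in $\B$. Thus a type is permitted exactly when its first-order belief is in $\B$ and it is certain that its opponents' types are permitted. For $\B=\{\nu\}$, player $j$ has one permitted type, $t_j^\nu$. Write $t_j^\infty$ for this type when $\nu=\mu^\infty$. An action is \emph{strongly $\B$-rationalizable} if it is rationalizable for all permitted types, and \emph{weakly $\B$-rationalizable} if it is rationalizable for at least one.

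An \emph{environment} consists of a law $P$ for the data $Z_1,Z_2,\dots$ and a set $\mathcal M$ of learning rules, each mapping finite data sets into $\Delta(\Theta)$. Put $\B_n=\{\mu(Z_1,\dots,Z_n):\mu\in\mathcal M\}$. The \emph{confidence set} is $[\pl,\pu]$, where\footnote{The sets $\B_n$ are assumed Borel, and the events whose probabilities are taken are assumed measurable.}
\[
\pl=P(a_i\text{ is strongly $\B_n$-rationalizable}),\quad
\pu=P(a_i\text{ is weakly $\B_n$-rationalizable}).
\]

\begin{assumption}[Uniform Convergence]\label{ass:uc}
$D_n:=\sup_{\nu\in\B_n}d_W(\nu,\mu^\infty)\to0$ in probability.
\end{assumption}

Liang assumes almost sure convergence in the Prokhorov metric. This implies Assumption \ref{ass:uc}, since the two metrics induce the same topology.

\subsection{Refutations}

Let $\mathcal A_j$ be the family of nonempty subsets of $A_j$, and identify a profile $R=(R_k)_{k\ne j}\in\mathcal A_{-j}$ with the product of its components. A \emph{step} is a triple $e=(j,\C,S)$ consisting of a player $j$, a nonempty \emph{premise} $\C\subseteq\mathcal A_{-j}$, and a nonempty \emph{conclusion} $S\subsetneq A_j$. For $\lambda\in\Delta(\Theta\times\mathcal A_{-j})$, define
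\begin{equation}\label{eq:m}
m(S,\lambda)=\min_{a\in A_j\setminus S}\ \max_{\alpha\in\Delta(S)}\int\min_{b\in R}\big[u_j(\alpha,b,\theta)-u_j(a,b,\theta)\big]\,d\lambda(\theta,R).
\end{equation}
The \emph{margin} of the step at a first-order belief $\nu$ is
\begin{equation}\label{eq:M}
M_e(\nu)=\sup\{m(S,\lambda):\lambda\in\Delta(\Theta\times\C),\ \marg_\Theta\lambda=\nu\}.
\end{equation}
Think of $\lambda$ as a belief about the parameter and about the sets to which the opponents are confined. A positive margin means that, for some such belief, $S$ contains \emph{all} best replies to every conjecture compatible with it. A nonnegative margin means that $S$ contains \emph{at least one} best reply to each (Lemma \ref{lem:margin}).

\begin{definition}
A \emph{refutation} of $a_i$ is a finite sequence of steps, no two with the same player and conclusion, such that:
\begin{itemize}
\item[(i)] every set $R_k$ that occurs in a premise is either $A_k$ or the conclusion of an earlier step of player $k$;
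\item[(ii)] the last step belongs to player $i$, and its conclusion omits $a_i$.
\end{itemize}
\end{definition}

The set of refutations is finite and nonempty, and does not depend on payoffs. Given a set $E$ of steps, the \emph{$E$-derivable} sets are obtained by starting from the sets $A_j$ and repeatedly adding the conclusion of any step in $E$ whose premise uses only sets already obtained. There is a refutation with all its steps in $E$ if and only if some $E$-derivable set of player $i$ omits $a_i$.

\begin{proposition}\label{prop:exact}
Let $\B\subseteq\Delta(\Theta)$ be a nonempty Borel set.
\begin{itemize}
\item[(a)] $a_i$ fails to be strongly $\B$-rationalizable if and only if it has a refutation in which each step has positive margin at some belief in $\B$.
\item[(b)] $a_i$ fails to be weakly $\B$-rationalizable if and only if it has a refutation in which each step has positive margin at every belief in $\B$.
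\end{itemize}
\end{proposition}

In (a), different steps may use different beliefs. This is how disagreement enters.

\section{Asymptotic Results}

\subsection{Asymptotic Continuity}

Call a step $e$ \emph{approachable} if every neighborhood of $\mu^\infty$ contains a belief $\nu$ with $M_e(\nu)>0$. Margins are continuous, so this means that either $M_e(\mu^\infty)>0$, or $M_e(\mu^\infty)=0$ and $\mu^\infty$ is not a local maximizer of $M_e$.

\begin{definition}
The action $a_i$ is \emph{durable} if each of its refutations has a step that is not approachable.
\end{definition}

By Proposition \ref{prop:exact}, a durable action is rationalizable for $t_i^\infty$. One part of the next theorem uses the following condition. It holds, for instance, when $\B_n$ is a ball around a consistent estimate whose radius shrinks more slowly than the estimation error.

\begin{assumption}[Coverage]\label{ass:cover}
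$P(\mu^\infty\text{ is an interior point of }\B_n)\to1$.
\end{assumption}

\begin{theorem}\label{thm:main}
Consider environments that satisfy Assumption \ref{ass:uc}.
\begin{itemize}
\item[(a)] The confidence set tends to $\{1\}$ in all of them if and only if $a_i$ is durable.
\item[(b)] It tends to $\{0\}$ in all of them if and only if $a_i$ is not rationalizable for $t_i^\infty$.
\item[(c)] Suppose $a_i$ is rationalizable for $t_i^\infty$ but not durable. Under Assumption \ref{ass:cover}, the confidence set tends to $[0,1]$. Without Assumption \ref{ass:cover}, its possible limits are exactly
\begin{itemize}
\item[(i)] the intervals $[p,1]$ with $0\le p\le1$, if $a_i$ is rationalizable for $t_i^\nu$ for all $\nu$ in some neighborhood of $\mu^\infty$;
\item[(ii)] the intervals $[p,q]$ with $0\le p\le q\le1$, otherwise.
\end{itemize}
Each of these is attained by finitely many rules that converge along every sample path.
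\end{itemize}
\end{theorem}

Durability depends on which payoff perturbations the parameter space allows. To obtain a condition on the limiting game alone, define
\begin{equation}\label{eq:delta}
\delta^*=-\max_{\text{refutations }\rho}\ \min_{e\in\rho}M_e(\mu^\infty).
\end{equation}
By Proposition \ref{prop:exact}, $a_i$ is rationalizable for $t_i^\infty$ if and only if $\delta^*\ge0$.

\begin{definition}
The action $a_i$ is \emph{firm} if $\delta^*>0$. Equivalently, it belongs to every set of player $i$ that is derivable from steps with nonnegative margin at $\mu^\infty$.
\end{definition}

For comparison, $a_i$ is \emph{$\delta$-strictly rationalizable} if there are sets $R_j^*\subseteq A_j$, with $a_i\in R_i^*$, such that each action in $R^*_j$ beats all other actions by at least $\delta$ against some distribution on $\Theta\times R^*_{-j}$ with marginal $\mu^\infty$. Let $\delta^\infty$ be the supremum of these $\delta$. Liang's sufficient condition is $\delta^\infty>0$.

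\begin{assumption}[Richness]\label{ass:rich}
There is $\beta>0$ such that, for every player $j$ and $a\in A_j$, some measurable $\psi_a:\Theta\to\Theta$ satisfies
\[
u_j(a',b,\psi_a(\theta))=u_j(a',b,\theta)+\beta\,\one\{a'=a\}\quad\text{for all $a',b$ and $\mu^\infty$-almost all $\theta$.}
\]
\end{assumption}

That is, a small bonus to any one action cannot be ruled out. This holds in the full-payoff case.

\begin{theorem}\label{thm:firm}
\begin{itemize}
\item[(a)] $\delta^*\ge\delta^\infty$, and every firm action is durable.
\item[(b)] Under Assumption \ref{ass:rich}, an action is durable if and only if it is firm.
\end{itemize}
\end{theorem}

Any model can be made rich without changing its limiting game, by replacing $\Theta$ with a large cube in $U$ and $\mu^\infty$ with its image under $g$. So firmness is the weakest condition on the limiting game that can replace strict rationalizability in Liang's theorem. The game with cheap audits shows that it is strictly weaker.

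\subsection{Fragile Predictions}

I now compute the limit for particular ways of learning, in the full-payoff case. For a step $e=(j,\C,S)$, let $\one_S\in U$ pay player $j$ one unit when her action is in $S$, with all other entries zero. Translating a belief by $\beta\one_S$ adds $\beta$ to the integrand in \eqref{eq:m}, so
\begin{equation}\label{eq:shift}
M_e(\nu+\beta\one_S)=M_e(\nu)+\beta.
\end{equation}
Suppose first that $\B_n$ consists of all beliefs on a confidence region, and that $a_i$ is not firm. By \eqref{eq:shift} and Proposition \ref{prop:exact}(a), strong rationalizability fails whenever $\theta^\infty$ is interior to the region. If that event has probability $0.95$, then $\pl\le0.05$, whatever the sample size.

For general procedures, let $\mathcal P$ be the space of probability measures on $U$ with finite first moment, under $d_W$. Formulas \eqref{eq:m} and \eqref{eq:M} define $M_e$ on all of $\mathcal P$. For $\eta\in\mathcal P$, write $\theta^\infty+t\eta$ for the law of $\theta^\infty+tX$ with $X\sim\eta$, and set
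\[
M'_e(\eta)=\lim_{t\downarrow0}\frac{M_e(\theta^\infty+t\eta)}{t}\in[-\infty,\infty].
\]
Lemma \ref{lem:tangent} shows that this limit exists.

\begin{assumption}[Local Limit]\label{ass:local}
For some constants $r_n\to\infty$, the closure of $r_n(\B_n-\theta^\infty)$ converges in distribution, in the Hausdorff metric, to $\HH=Y+\HH_0$. Here $\HH_0$ is a random nonempty compact subset of $\mathcal P$, and the random vector $Y\in U$ has a Lebesgue density conditional on $\HH_0$.
\end{assumption}

\begin{theorem}\label{thm:limit}
In the full-payoff case, under Assumption \ref{ass:local},
\begin{align*}
\pl&\to\Pr\Big(\text{every refutation has a step $e$ with }\max_{\eta\in\HH}M'_e(\eta)<0\Big),\\
\pu&\to\Pr\Big(\text{every refutation has a step $e$ with }\min_{\eta\in\HH}M'_e(\eta)<0\Big).
\end{align*}
In particular, if $\HH_0$ is a singleton, the confidence set tends to a single point.
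\end{theorem}

The assumption covers finitely many point estimators with a nondegenerate joint normal limit. It also covers finitely many Bayesians whose posteriors satisfy the Bernstein--von Mises approximation in $d_W$ around a common estimator with a nondegenerate normal limit $\mathcal N(0,V)$. In that case $\HH_0=\{\mathcal N(0,V)\}$. So differences in priors eventually add no width to the confidence set, in any game, although the limiting point need not be $0$ or $1$.

\subsection{Complexity}

The test for firmness keeps track of exponentially many sets. The next result shows that every exact test has a comparable cost.

\begin{theorem}\label{thm:hard}
Given the payoff table of a complete information game with rational payoffs, deciding whether an action is firm is EXPTIME-complete. It is EXPTIME-hard even for two-player games with integer payoffs between $-1$ and $5$ in which either $\delta^*=0$ or $\delta^*>1/(40|A_2|)$.
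\end{theorem}

By Theorems \ref{thm:main} and \ref{thm:firm}, this is the problem of deciding, in the full-payoff case, whether uniform convergence forces the confidence set to $\{1\}$. Since $\mathrm P\ne\mathrm{EXPTIME}$ by the time hierarchy theorem, no polynomial-time criterion is both necessary and sufficient. This conclusion rests on no unproved conjecture. A criterion such as ``the action survives every order of deletion,'' where single deletions can be checked in polynomial time, lies in coNP. It therefore cannot be exact unless $\mathrm{NP}=\mathrm{EXPTIME}$.

The proof builds on the game with costly audits. Breaking a tie lets a type choose a letter, and uncertainty between two opponent types lets it combine two earlier computations. A hierarchy of beliefs then describes a labeled binary tree, and the rationalizable actions record the states that an automaton reaches on that tree.

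\section{Finite Samples}

Proposition \ref{prop:exact} describes the events that define $\pl$ and $\pu$ exactly, at every sample size. The number $\delta^*$ turns this description into bounds that involve only the estimation error.

\begin{proposition}\label{prop:finite}
For every environment and every $n$:
\begin{itemize}
\item[(a)] If $\delta^*>0$, then $\pl\ge P\big(D_n\le\delta^*/(2K)\big)\ge1-2K\,\mathbb E[D_n]/\delta^*$.
\item[(b)] If $\delta^*<0$, then $\pu\le P\big(D_n\ge|\delta^*|/(2K)\big)$.
\end{itemize}
The radius in (a) is optimal in the full-payoff case, where $K=1$. If $r>\delta^*/2>0$ and $\Theta$ contains the closed ball of radius $r$ around $\theta^\infty$, then $a_i$ fails to be strongly $\B$-rationalizable for some finite set $\B$ of point masses in that ball.
\end{proposition}

The argument for Proposition 1 of \citet{liang} gives (a) with $\delta^\infty$ in place of $\delta^*$. With cheap audits that bound is unavailable, while $\delta^*$ is positive. By Theorem \ref{thm:hard}, however, even approximating $\delta^*$ to within $1/(100|A_2|)$ is EXPTIME-hard.

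\section{Extensions}

\paragraph{Necessity of Uniform Convergence.} Liang shows by example that her theorem can fail without uniform convergence. In fact, every failure of Assumption \ref{ass:uc} is detected by some game.

\begin{proposition}\label{prop:uc}
If an environment violates Assumption \ref{ass:uc}, there is a game on $\Theta$ with an action that is strictly rationalizable at $\mu^\infty$ and for which $\pl\not\to1$.
\end{proposition}

\paragraph{Approximate Common Certainty.} In the full-payoff case, say that a type has \emph{common $p$-belief in $\theta^\infty$} if it belongs to a family of measurable sets $T_j\subseteq T_j^*$ such that every type in $T_j$ assigns probability at least $p$ to $\{\theta^\infty\}\times T_{-j}$.

\begin{proposition}\label{prop:pbelief}
In the full-payoff case, $a_i$ is firm if and only if, for some $p<1$, it is rationalizable for every type with common $p$-belief in $\theta^\infty$.
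\end{proposition}

The second property is the robust rationalizability of \citet{mtt}, formulated on a compact set of payoffs. It is therefore also EXPTIME-complete.

\section{Conclusion}

When players learn uniformly, the predictions of which an analyst must become certain are exactly the durable ones. With rich payoff uncertainty, they can be identified from the limiting game by a finite procedure, though not by an efficient one. For other rationalizable actions, the limiting confidence depends on how players learn. I have determined its possible values in every game. The formula for its value in a given environment is proved here only when all payoffs are estimated.

\appendix
\bigskip
\begin{center}\Large Appendix\end{center}

\section{Proofs for Section \ref{sec:example}}

\subsection{Proof of Claim \ref{claim:cheap}}

Call a set of the Inspector \emph{good} if it contains \textit{Rest} and an audit, and a set of the Operator good if it contains \textit{Comply} and a way of cheating. The full action sets are good. Consider a step with nonnegative margin at $\theta=0$ whose premise consists of good sets. By Lemma \ref{lem:margin} below, there is a distribution on good sets such that the conclusion contains a best reply to each compatible conjecture.

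The Operator can conjecture \textit{Rest} for sure, or an audit for sure, so his conclusion is good. The Inspector can conjecture \textit{Comply} for sure, which requires \textit{Rest}. Also, some $\textit{Cheat}_k$ is available with probability at least $1/2$. If it is played whenever it is available, $\textit{Audit}_k$ earns at least $3/2>c$, so every best reply is an audit. Her conclusion is therefore good as well. Hence \textit{Comply} is firm, and Theorems \ref{thm:main} and \ref{thm:firm} apply.

\subsection{Proof of Claim \ref{claim:costly}}

If all plausible estimates are positive, each action in the cycle \textit{Rest}, $\textit{Cheat}_1$, $\textit{Audit}_1$, \textit{Comply} is a best reply to the preceding one for every permitted type. So \textit{Comply} is strongly rationalizable. If all are negative, use site 2. Applying this to a single estimate gives $\pu=1$.

Suppose the estimates have opposite signs. Then $\textit{Cheat}_2$ is strictly dominated for an Operator with the positive estimate, and $\textit{Cheat}_1$ for one with the negative estimate. An Inspector who finds these types equally likely gets at most $3/2<c$ from either audit, so only \textit{Rest} is rationalizable for her. \textit{Comply} is not rationalizable for an Operator who is certain of her type.

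Thus $1-\pl$ is the probability of opposite signs. After scaling by $\sqrt n$, the mean and median are asymptotically jointly normal with variances $1$ and $\pi/2$ and covariance $1$, so with correlation $\sqrt{2/\pi}$. Centered jointly normal variables with correlation $r$ have opposite signs with probability $\arccos(r)/\pi$.

\section{Proofs for Main Results}

\subsection{Margins}

A conjecture \emph{compatible} with $\lambda\in\Delta(\Theta\times\mathcal A_{-j})$ is a distribution $\pi$ of $(\theta,R,b)$ under which $(\theta,R)\sim\lambda$ and $b\in R$ almost surely. Write $v_a(\pi)=\int u_j(a,b,\theta)\,d\pi$.

\begin{lemma}\label{lem:margin}
\begin{itemize}
\item[(a)] With the minimum taken over conjectures compatible with $\lambda$,
\[
m(S,\lambda)=\min_\pi\Big[\max_{a\in S}v_a(\pi)-\max_{a\notin S}v_a(\pi)\Big].
\]
\item[(b)] The supremum in \eqref{eq:M} is attained, and $|M_e(\nu)-M_e(\nu')|\le2K\,d_W(\nu,\nu')$.
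\end{itemize}
\end{lemma}

\begin{proof}
(a) The compatible conjectures form a weakly compact convex set, so their payoff vectors form a compact convex subset of $\mathbb R^{A_j}$. The right side equals
\[
\min_{a\notin S}\ \min_\pi\ \max_{\alpha\in\Delta(S)}\big[\alpha\cdot v(\pi)-v_a(\pi)\big].
\]
Exchange the last two operations by the minimax theorem. For fixed $a$ and $\alpha$, the minimum over $\pi$ is attained by choosing the worst $b\in R$ at each $(\theta,R)$. This gives \eqref{eq:m}.

(b) The integral in \eqref{eq:m} is jointly continuous in $(\alpha,\lambda)$, so $m(S,\cdot)$ is continuous, and the feasible set in \eqref{eq:M} is compact. Given a feasible $\lambda$ for $\nu$, draw $(\theta,R)\sim\lambda$, and then draw $\theta'$ given $\theta$ from an optimal coupling of $\nu$ and $\nu'$. The law $\lambda'$ of $(\theta',R)$ is feasible for $\nu'$. The integrand in \eqref{eq:m} is $2K$-Lipschitz in $\theta$, so $m(S,\lambda')\ge m(S,\lambda)-2Kd_W(\nu,\nu')$. Take the supremum over $\lambda$ and exchange the roles of $\nu$ and $\nu'$.
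\end{proof}

\subsection{Proof of Proposition \ref{prop:exact}}

For a type $t_j$, let $\lambda^k(t_j)$ be the law of $(\theta,\ICR_{-j}^{k-1}(t_{-j}))$ under its belief. Each distribution in the definition of $\ICR^k_j(t_j)$ induces a conjecture compatible with $\lambda^k(t_j)$. Conversely, a compatible $\pi$ induces such a distribution, by drawing $b$ from $\pi(\,\cdot\mid\theta,\ICR^{k-1}_{-j}(t_{-j}))$. So $\ICR^k_j(t_j)$ is the set of all best replies to compatible conjectures, and Lemma \ref{lem:margin} gives
\begin{equation}\label{eq:icr}
m\big(\ICR^k_j(t_j),\lambda^k(t_j)\big)>0\quad\text{whenever }\ICR^k_j(t_j)\ne A_j.
\end{equation}

\paragraph{Part (a).} Let $E$ be the set of steps with positive margin at some belief in $\B$.

First, $\ICR_j^k(t_j)$ is $E$-derivable for every permitted $t_j$. This is clear for $k=0$. If it holds for $k-1$, then $\lambda^k(t_j)$ is supported on profiles of $E$-derivable sets and has its marginal in $\B$, so \eqref{eq:icr} gives it for $k$. Since $\ICR_i(t_i)=\ICR_i^k(t_i)$ for large $k$, a permitted type for which $a_i$ is not rationalizable yields a refutation in $E$.

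Conversely, every $E$-derivable set of player $j$ contains $\ICR_j(t_j)$ for some permitted $t_j$. For $A_j$, take $t_j^\nu$ with $\nu\in\B$. Now let $(j,\C,S)\in E$, and suppose that a suitable type $t_k(R_k)$ has been chosen for each set occurring in $\C$. Take $\lambda\in\Delta(\Theta\times\C)$ with marginal in $\B$ and $m(S,\lambda)>0$. Let $t_j$ be the type whose belief is the law of $(\theta,(t_k(R_k))_{k\ne j})$ under $\lambda$. It is permitted. It considers only finitely many opponent types, and their sets $\ICR^l$ are constant for large $l$. So any $a\in\ICR_j(t_j)$ is a best reply to a distribution under which $b\in\ICR_{-j}(t_{-j})$ almost surely. Draw $(\theta,R)\sim\lambda$, and then draw $b$ from this distribution conditional on $\theta$ and $t_{-j}=(t_k(R_k))_{k\ne j}$. The result is compatible with $\lambda$ and has the same law of $(\theta,b)$. Hence $a\in S$ by Lemma \ref{lem:margin}. A refutation in $E$ therefore yields a permitted type for which $a_i$ is not rationalizable.

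\paragraph{Part (b).} Let $E$ be the set of steps with positive margin at every belief in $\B$.

Suppose $e_1,e_2,\dots$ is a refutation in $E$. I show by induction that if $e_l=(j,\C,S)$, then $\ICR^l_j(t_j)\subseteq S$ for every permitted $t_j$. Let $\nu\in\B$ be the first-order belief of $t_j$, and let $a\in\ICR_j^l(t_j)$. By the inductive hypothesis, $a$ is a best reply to a distribution of $(\theta,b)$ with marginal $\nu$ under which $b$ belongs to every $R\in\C$. Take $\lambda$ attaining $M_e(\nu)$ for $e=e_l$. Draw $(\theta,R)\sim\lambda$, and then draw $b$ from its conditional law given $\theta$. This conjecture is compatible with $\lambda$, so $a\in S$. The last step shows that $a_i$ is not weakly $\B$-rationalizable.

For the converse, let $G_j^0=A_j$, and let $G_j^{k+1}$ be the set of best replies to distributions on $\Theta\times G^k_{-j}$ with marginal in $\B$. These sets are nonempty and decrease to limits $G_j$ in finitely many rounds. If $G_j^{k+1}\neq A_j$, the step $(j,\{G^k_{-j}\},G_j^{k+1})$ is in $E$ by Lemma \ref{lem:margin}. So each $G_j$ is $E$-derivable, and if there is no refutation in $E$ then $a_i\in G_i$. For each $j$ and $a\in G_j$, choose a distribution $\pi_a$ on $\Theta\times G_{-j}$, with marginal in $\B$, to which $a$ is a best reply. Regard $G_j$ as a set of types, with type $a$ holding belief $\pi_a$. The resulting hierarchies are permitted. By induction on $k$, using the conjecture that each type $b$ plays $b$, action $a$ survives $k$ rounds for the hierarchy of type $a$. So $a_i$ is weakly $\B$-rationalizable.

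\subsection{Proof of Theorem \ref{thm:main}}

Suppose $a_i$ is durable. There are finitely many steps, so on some ball around $\mu^\infty$ all steps that are not approachable have nonpositive margin. When $\B_n$ lies in this ball, $a_i$ is strongly $\B_n$-rationalizable by Proposition \ref{prop:exact}(a). Hence $\pl\to1$.

Suppose $a_i$ is not rationalizable for $t_i^\infty$. By Proposition \ref{prop:exact} with $\B=\{\mu^\infty\}$, some refutation has all its margins positive at $\mu^\infty$. They remain positive on a ball around $\mu^\infty$, so $\pu\to0$ by Proposition \ref{prop:exact}(b).

In the remaining case, fix a refutation $\rho$ whose steps are all approachable. If $\mu^\infty$ is interior to $\B_n$, each step of $\rho$ has positive margin somewhere in $\B_n$, and $t_i^\infty$ is permitted. So $a_i$ is weakly but not strongly $\B_n$-rationalizable, and Assumption \ref{ass:cover} gives the limit $[0,1]$.

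To construct the other limits, choose for each $e\in\rho$ a belief $\nu_{e,n}$ within $1/n$ of $\mu^\infty$ with $M_e(\nu_{e,n})>0$. In case (ii), also choose $\nu_n$ within $1/n$ of $\mu^\infty$ such that $a_i$ is not rationalizable for $t_i^{\nu_n}$. In case (i), set $q=1$. Let $Z_1$ be uniform on $[0,1]$, and let
\[
\B_n=\begin{cases}
\{\mu^\infty\}&\text{if }Z_1\le p,\\
\{\mu^\infty\}\cup\{\nu_{e,n}:e\in\rho\}&\text{if }p<Z_1\le q,\\
\{\nu_n\}&\text{if }Z_1>q.
\end{cases}
\]
These sets are generated by $|\rho|+1$ rules, $D_n\le1/n$, and the confidence set is $[p,q]$ for every $n$. In case (i) no other limits occur: when $D_n$ is small, $a_i$ is rationalizable for the permitted type $t_i^\nu$ for any $\nu\in\B_n$, so $\pu\to1$.

The three cases are exhaustive, and in the third the limit $[0,1]$ is attained. This proves the ``only if'' statements in (a) and (b).

\subsection{Proof of Theorem \ref{thm:firm}}

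(a) Let $(R_j^*)$ witness $\delta$-strict rationalizability. Any refutation has a first step $e=(j,\C,S)$ with $R_j^*\not\subseteq S$, and then $R^*_{-j}\subseteq R$ for every $R\in\C$. Take $a\in R_j^*\setminus S$ and the distribution of $(\theta,b)$ that supports it. For any $\lambda$ feasible at $\mu^\infty$, drawing $b$ from its conditional law given $\theta$ gives a compatible conjecture under which $a$ beats every action of $S$ by $\delta$. So $M_e(\mu^\infty)\le-\delta$, and $\delta^*\ge\delta$. A firm action is durable because a step with $M_e(\mu^\infty)<0$ is not approachable.

(b) It suffices to show that a step $e=(j,\C,S)$ with $M_e(\mu^\infty)\ge0$ is approachable. Let $\lambda$ attain its margin. Draw $(\theta,R)\sim\lambda$, and independently, with probability $\epsilon$, replace $\theta$ by $\psi_a(\theta)$ with $a$ uniform on $S$. For every $\alpha\in\Delta(S)$, this raises the integral in \eqref{eq:m} by $\epsilon\beta\sum_{a\in S}\alpha(a)/|S|=\epsilon\beta/|S|$. So the new marginal $\nu_\epsilon$ has $M_e(\nu_\epsilon)>0$, and $\nu_\epsilon\to\mu^\infty$ as $\epsilon\to0$.

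\subsection{Proof of Theorem \ref{thm:limit}}

The coupling argument of Lemma \ref{lem:margin}(b) shows that $M_e$ is $2$-Lipschitz on $\mathcal P$. Hence so is $f_{e,t}(\eta)=M_e(\theta^\infty+t\eta)/t$, for each $t>0$.

\begin{lemma}\label{lem:tangent}
If $M_e(\mu^\infty)\ne0$, then as $t\downarrow0$, $f_{e,t}$ tends to $+\infty$ or to $-\infty$ uniformly on bounded sets. If $M_e(\mu^\infty)=0$, it converges uniformly on compact sets to a $2$-Lipschitz function $M_e'$, and $M_e'(\eta+\beta\one_S)=M'_e(\eta)+\beta$.
\end{lemma}

\begin{proof}
We have $|f_{e,t}(\eta)-M_e(\mu^\infty)/t|\le2\int\|x\|_\infty\,d\eta$, which gives the first statement. Suppose $M_e(\mu^\infty)=0$, so that $f_{e,t}(\eta)$ is bounded in $t$. If $\eta$ has finite support, \eqref{eq:m} and \eqref{eq:M} express $M_e(\theta^\infty+t\eta)$ through polynomials, finite sums, and maxima and minima over fixed polytopes and finite sets. By the Tarski--Seidenberg theorem, $t\mapsto f_{e,t}(\eta)$ is semialgebraic. A semialgebraic function of one variable is monotone on some interval $(0,\epsilon)$ \citep{bcr}, so the limit exists. Finitely supported measures are dense in $\mathcal P$, and the functions $f_{e,t}$ share a Lipschitz constant. So they converge everywhere, and uniformly on compact sets. The last identity follows from \eqref{eq:shift}.
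\end{proof}

Let $H_n\to H$ be nonempty compact subsets of $\mathcal P$. By the lemma and the common Lipschitz constant, $\max_{H_n}f_{e,1/r_n}\to\max_HM'_e$, and likewise for minima. The extended continuous mapping theorem gives joint convergence in distribution, with coordinates in $[-\infty,\infty]$:
\begin{equation}\label{eq:joint}
\Big(r_n\sup_{\B_n}M_e,\ r_n\inf_{\B_n}M_e\Big)_e\ \Longrightarrow\ \Big(\max_{\HH}M_e',\ \min_{\HH}M'_e\Big)_e.
\end{equation}
Almost surely, no coordinate on the right is zero. This is clear when $M_e(\mu^\infty)\neq0$. Otherwise, condition on $\HH_0$. The continuous function $y\mapsto\max_{y+\HH_0}M'_e$ has exactly one zero on each line parallel to $\one_S$. Its zero set is therefore Lebesgue-null by Fubini's theorem, and $Y$ has a conditional density. The same argument applies to the minimum.

It follows that, with probability tending to one, no coordinate on the left of \eqref{eq:joint} is zero, and that the vector of signs converges in distribution. When no coordinate is zero, Proposition \ref{prop:exact} says that $a_i$ is strongly $\B_n$-rationalizable exactly when every refutation has a step with $\sup_{\B_n}M_e<0$. It is weakly $\B_n$-rationalizable exactly when every refutation has a step with $\inf_{\B_n}M_e<0$. The theorem follows.

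\subsection{Proof of Theorem \ref{thm:hard}}

Payoffs are fixed in this proof, so I drop $\theta$. A set is \emph{derivable} if it is derivable from steps with nonnegative margin.

\subsubsection{Upper Bound}

Compute the derivable sets by adding one at a time, in at most $\sum_j2^{|A_j|}$ rounds. In each round we test, for each $j$ and $S$, whether $m(S,\lambda)\ge0$ for some $\lambda$ on profiles of sets already obtained. For fixed mixtures $(\alpha_a)_{a\notin S}$, this is a system of at most $|A_j|-1$ linear inequalities in $\lambda$. By Carath\'eodory's theorem, $\lambda$ can be taken to have at most $|A_j|$ profiles in its support. There are exponentially many such supports. For each, we ask whether there are probability vectors $\lambda$ and $\alpha_a\in\Delta(S)$ and numbers $y_{a,R}$ with
\[
y_{a,R}\le u_j(\alpha_a,b)-u_j(a,b)\ \text{ for all }b\in R,\qquad \sum_R\lambda(R)\,y_{a,R}\ge0,
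\]
for all $a\notin S$ and all $R$ in the support. This is a sentence of polynomial size in the existential theory of the reals, which is decidable in polynomial space \citep{canny}. The whole computation takes exponential time.

\subsubsection{The Game}

Let $\Sigma$ be a finite alphabet, partitioned into a nonempty set $\Sigma_0$ of leaf letters and a set $\Sigma_2$ of binary letters. A \emph{tree} is a letter $\sigma\in\Sigma_0$, or an expression $\sigma(x,x')$ with $\sigma\in\Sigma_2$ and trees $x,x'$. A \emph{tree automaton} has a finite set $Q$ of states, a set $F\subseteq Q$ of accepting states, and transitions of the forms $\sigma\to q$ for $\sigma\in\Sigma_0$ and $\sigma(q_1,q_2)\to q$ for $\sigma\in\Sigma_2$. The states reached on a tree are
\[
Q(\sigma)=\{q:\sigma\to q\},\quad
Q(\sigma(x,x'))=\{q:\sigma(q_1,q_2)\to q\text{ for some }q_1\in Q(x),\,q_2\in Q(x')\}.
\]
The automaton is \emph{universal} if $Q(x)\cap F\ne\emptyset$ for every tree $x$. Deciding universality is EXPTIME-complete (\citealp{seidl}; \citealp[Section 1.7]{tata}).\footnote{The result is often stated for letters of arbitrary arity. To reduce to the binary case, encode $\sigma(x_1,\dots,x_k)$ recursively as $(\cdots(\sigma\ast x_1)\cdots)\ast x_k$, with one binary letter $\ast$. An automaton of polynomial size simulates the original on codes, by remembering a transition and how many of its arguments have been read. Another accepts the trees that are not codes, by counting missing arguments. Their union is universal exactly when the original is.}

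Given an automaton, I construct a two-player game of polynomial size. The actions are divided into \emph{rooms}, and each player has at least one action in each room. The payoff to action $a$ against $b$ is
\[
4\cdot\one\{a\text{ and }b\text{ are in the same room}\}+f(a,b),
\]
where $f(a,b)\in\{-1,0,1\}$ is zero unless stated otherwise.

A player has a \emph{gate} in a room if her actions there are one \emph{flag} and between one and three \emph{blockers}. Each blocker has a \emph{clause} $C$, which is a set of the opponent's actions, and has $f=-\one\{b\in C\}$. So the flag beats a blocker by the probability of its clause.

The rooms are as follows. In the last three kinds, the player without the gate has a single action.
\begin{enumerate}
\item One \emph{choice room}. Player 1's actions are two \emph{sides}, $\mathsf L$ and $\mathsf R$. Player 2's actions are the letters in $\Sigma$.
\item A room for each side $s$. Player 2 has a gate with flag $[s]$ and clause $\{s\}$. Player 1 has a \emph{default} action and an \emph{alarm} $w_s$. The alarm has $f=1$ against $[s]$ and $f=-1$ against every other action.
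\item A room for each transition $\tau$. Player 1 has a gate with flag $[\tau]$. For $\sigma\to q$, its clause is $\{\sigma\}$. For $\sigma(q_1,q_2)\to q$, its clauses are $\{\sigma\}$, $\{[q_1,\mathsf L]\}$, and $\{[q_2,\mathsf R]\}$.
\item A room for each state $q$ and side $s$. Player 2 has a gate with flag $[q,s]$ and clauses $\{s\}$ and
\[
W_q=\{[\tau]:\tau\text{ is a transition to }q\}\cup\{w_{\mathsf L},w_{\mathsf R}\}.
\]
\item One \emph{final room}. Player 2 has a gate with flag $a^*$ and clause $\bigcup_{q\in F}W_q$.
\end{enumerate}
The action of interest is $a^*$. It forms a Nash equilibrium with player 1's action in the final room, so $\delta^*\ge0$. Let $N=|Q|+|\Sigma|$, and note that $N\le|A_2|$. The next two lemmas complete the proof.

\subsubsection{Analysis of the Game}

\begin{lemma}
If the automaton is not universal, then $\delta^*=0$.
\end{lemma}

\begin{proof}
A step has nonnegative margin if, for some $\lambda$, each deleted action is weakly worse than a retained action under every compatible conjecture. I never delete blockers or defaults. So a step may delete any flag with a clause that is missed by all sets in the premise. It may also delete all but one of the player's actions in the choice room.

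Write $\bar s$ for the side other than $s$. For $X\subseteq Q$, an \emph{$(X,s)$-set} is a subset of $A_1$ that omits $\bar s$ and misses $W_q$ for every $q\notin X$. The set $A_1\setminus\{\bar s\}$ is a derivable $(Q,s)$-set.

Given a derivable $(X,s)$-set and a letter $\sigma$, player 2 can delete the letters other than $\sigma$, the flag $[\bar s]$, all flags $[q,\bar s]$, and the flags $[q,s]$ with $q\notin X$. Call the resulting derivable set $R(X,s,\sigma)$.

Next let player 1 put probability $1/2$ on each of two derivable sets $R(X,\mathsf L,\sigma)$ and $R(X',\mathsf R,\sigma)$. Each flag $[s]$ has probability at most $1/2$ under any compatible conjecture, so both alarms can be deleted in favor of the defaults. The flag $[\tau]$ can be deleted unless $\tau$ has the form $\sigma\to q$, or the form $\sigma(q_1,q_2)\to q$ with $q_1\in X$ and $q_2\in X'$. Either one of the sides can be deleted as well.

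Take $X=X'=Q$ for leaves, and proceed by induction on trees. We obtain a derivable $(Q(x),s)$-set for every tree $x$ and side $s$. If $Q(x)\cap F=\emptyset$, this set misses the clause of $a^*$. Then $A_2\setminus\{a^*\}$ is derivable, so $\delta^*\le0$.
\end{proof}

\begin{lemma}
If the automaton is universal, then $\delta^*>\gamma:=1/(40N)$.
\end{lemma}

\begin{proof}
A subset of $A_1$ \emph{certifies} a tree $x$ if it meets $W_q$ for every $q\in Q(x)$. It is \emph{good} if it meets every room and certifies some tree. A subset of $A_2$ certifies $(x,s)$ if it contains $[s]$ and all $[q,s]$ with $q\in Q(x)$. It is good if it meets every room, certifies some pair, and contains $a^*$.

Both full action sets are good. I show that if $\lambda$ is a distribution on good sets of the opponent and $m(S,\lambda)\ge-\gamma$, then $S$ is good. It follows that every refutation of $a^*$ has a step with margin below $-\gamma$, as required.

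By Lemma \ref{lem:margin}, for each compatible conjecture $S$ contains an action within $\gamma$ of the best payoff. Call a set $C$ of opponent actions \emph{likely} if $\lambda\{R:R\cap C\ne\emptyset\}\ge1/(3N)$. An action is likely if its singleton is. There are three consequences.

\emph{(i) $S$ meets every room.} Some compatible conjecture is supported in the given room. Against it, actions in the room earn at least $3$ and all others at most $1$.

\emph{(ii) $S$ contains each of the player's flags whose clauses are all likely.} Given $R$, put probability $1/12$ on an action of $R\cap C$ for each clause $C$ that $R$ meets. Put the remaining probability, at least $3/4$, on an action of $R$ in the flag's room. The flag earns at least $3$, and actions outside the room earn at most $2$. The flag beats each blocker by at least $1/(36N)>\gamma$.

\emph{(iii) If $S\subseteq A_1$ and $\lambda\{R:[s]\in R\}\ge2/3$, then $w_s\in S$.} Conjecture $[s]$ when it is available, and otherwise another action in its room. The alarm earns at least $4+1/3$, the default earns $4$, and every other action earns at most $1$.

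Suppose $S\subseteq A_2$. Every good set meets the choice room, so some side $s$ is likely. The sets $R$ that meet some unlikely $W_q$ have total probability at most $|Q|/(3N)<1$. So some $R$ in the support meets only likely sets $W_q$. Let $x$ be a tree that it certifies. Then $W_q$ is likely for all $q\in Q(x)$, and by (ii), $S$ certifies $(x,s)$. By universality $Q(x)$ meets $F$, so the clause of $a^*$ is likely and $a^*\in S$. With (i), $S$ is good.

Suppose $S\subseteq A_1$. If $S$ contains an alarm, it certifies every tree and is good. Otherwise, fix a certified pair $(x_R,s_R)$ for each $R$ in the support. By (iii), each of the two events $\{s_R=s\}$ has probability less than $2/3$, hence more than $1/3$. For fixed $s$, the sets containing an unlikely flag $[q,s]$ have total probability at most $|Q|/(3N)<1/3$. So for each side $s$ there is a tree $x_s$ such that $[q,s]$ is likely for all $q\in Q(x_s)$. Some letter $\sigma$ is available with probability at least $1/|\Sigma|$, and is therefore likely. Let $x=\sigma$ if $\sigma\in\Sigma_0$, and $x=\sigma(x_{\mathsf L},x_{\mathsf R})$ otherwise. For each $q\in Q(x)$, some transition to $q$ has only likely clauses, and its flag is in $S$ by (ii). So $S$ certifies $x$ and is good.
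\end{proof}

\subsection{Proof of Proposition \ref{prop:finite}}

Every refutation has a step with $M_e(\mu^\infty)\le-\delta^*$. If $D_n\le\delta^*/(2K)$, this step has nonpositive margin throughout $\B_n$, by Lemma \ref{lem:margin}(b). Proposition \ref{prop:exact}(a) and Markov's inequality give (a).

Now let $\rho$ attain the maximum in \eqref{eq:delta}, so that $M_e(\mu^\infty)\ge-\delta^*$ for all $e\in\rho$. If $\delta^*<0$ and $D_n<|\delta^*|/(2K)$, these margins are positive throughout $\B_n$. Proposition \ref{prop:exact}(b) gives (b).

For optimality, associate with each step $(j,\C,S)$ of $\rho$ the point mass at $\theta^\infty+r(\one_S-\one_{A_j\setminus S})$. It is at distance $r$ from $\mu^\infty$, and the margin of the step there is at least $2r-\delta^*>0$. Let $\B$ be the set of these point masses, and apply Proposition \ref{prop:exact}(a).

\section{Proofs for Extensions}

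\subsection{Proof of Proposition \ref{prop:uc}}

There is $\epsilon>0$ with $\limsup_nP(D_n>\epsilon)>0$. By Kantorovich duality, the compact set $\{\nu:d_W(\nu,\mu^\infty)\ge\epsilon\}$ is covered by the open sets $O_h=\{\nu:\int h\,d\nu>\epsilon/2\}$, where $h$ is $1$-Lipschitz and $\int h\,d\mu^\infty=0$. Take a finite subcover. For one of its members, $\limsup_nP(\B_n\cap O_h\ne\emptyset)>0$.

Let player $i$ choose between $a_i$, which pays $\epsilon/2$, and another action, which pays $h(\theta)$. (To make $g$ injective, as Liang requires, add players who have one action each and are paid the coordinates of $\theta$.) Then $a_i$ is strictly rationalizable at $\mu^\infty$, but it is not rationalizable for $t_i^\nu$ when $\nu\in O_h$. So $\pl\not\to1$.

\subsection{Proof of Proposition \ref{prop:pbelief}}

Suppose $a_i$ is not firm, and fix $p<1$. Take a refutation with nonnegative margins at $\mu^\infty$. The proof of Theorem \ref{thm:firm}(b) gives, for each of its steps, a belief with positive margin that puts probability at least $p$ on $\theta^\infty$. Let $\B$ be the set of these beliefs. All permitted types have common $p$-belief in $\theta^\infty$. By Proposition \ref{prop:exact}(a), $a_i$ is not rationalizable for one of them.

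Suppose $a_i$ is firm. Let $L$ bound the absolute value of all payoff differences, and choose $p<1$ with $2L(1-p)<\delta^*$. Let $E=\{e:M_e(\mu^\infty)>-\delta^*\}$. There is no refutation in $E$, so it suffices to show that $\ICR^k_j(t_j)$ is $E$-derivable for all $k$ and all $t_j\in T_j$, where $(T_j)$ is any family as in the definition of common $p$-belief.

This is clear for $k=0$. Assume it for $k-1$, and let $S=\ICR^k_j(t_j)\ne A_j$. Outside the event $\{\theta^\infty\}\times T_{-j}$, replace $(\theta,\ICR_{-j}^{k-1}(t_{-j}))$ by $(\theta^\infty,A_{-j})$. The resulting law $\lambda'$ has marginal $\mu^\infty$ and is supported on profiles of $E$-derivable sets. The integrand in \eqref{eq:m} changes by at most $2L$, on an event of probability at most $1-p$. By \eqref{eq:icr}, $m(S,\lambda')>-2L(1-p)>-\delta^*$. So $S$ is $E$-derivable.

\end{document}
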